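\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\cP{\mathcal{P}}
\newcommand\TV{\mathsf{TV}}
\newcommand{\norm}[1]{\|#1\|}

\title{Manifold estimation under unknown isotropic noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the minimax rate for estimating a compact manifold in Hausdorff distance when the noise is spherically symmetric and otherwise unknown. The noise need not have any moments, and its law may change arbitrarily from one point of the manifold to another. In codimension at least two the rate is $(\log\log n/\log n)^2$, the same as for known Gaussian noise. In codimension one no consistent estimator exists. The proofs rest on a connection between singular deconvolution and the inverse source problem for the Helmholtz equation.
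\end{abstract}

\section{Introduction}

How much must one know about the noise in order to recover a manifold from noisy points? Let $X_1,\ldots,X_n$ be drawn from a distribution $G$ on a $d$-dimensional manifold $M\subset\R^D$, and suppose that we see $Y_i=X_i+Z_i$. Genovese et al.\ (2012b) studied this problem for standard Gaussian $Z_i$ independent of $X_i$. They bounded the minimax Hausdorff risk above by a multiple of $(\log n)^{-(1-\delta)/2}$, for each $\delta>0$, and below by a multiple of $1/\log n$, over a class that includes unbounded manifolds.

Their estimator divides by the characteristic function of the noise. In their closing discussion they point out that this function is rarely known, and they propose to settle for a proxy of $M$. The independence of $Z_i$ and $X_i$ is just as doubtful, since the accuracy of a measurement often depends on what is being measured. We show that, for compact manifolds of codimension at least two, both assumptions can be dropped and $M$ itself can still be estimated, with no loss in rate.

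We assume only that the noise has no preferred direction. Thus $Y_1,\ldots,Y_n$ are independent copies of
\begin{equation}\label{eq:model}
Y=X+R\,\Theta,
\end{equation}
where $\Theta$ is uniform on the unit sphere $S^{D-1}$ and independent of the pair $(X,R)$. The magnitude $R\ge0$ has an unknown law and may depend on $X$ in any way. There are no repeated measurements and no sample of pure noise. The quantity of interest is
\[
R_n(\cP)=\inf_{\widehat M}\sup_{P\in\cP}\E_P\big[H(\widehat M,M)\big],
\]
where $H$ is the Hausdorff distance and $\cP$ is a class of laws of $(X,R)$. In our classes $M$ is compact with reach bounded below, and the only restriction on $R$ is that $\P(R\le\sigma\mid X)\ge p$ for some $\sigma<\infty$ and $p>0$. The results are as follows.

\begin{enumerate}
\item[(1)] If $d\le D-2$, the law of $Y$ determines the joint law of $(X,R)$. This needs no condition on $R$ and no smoothness of $M$ (Theorem~\ref{thm:ident}).
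\item[(2)] If $d\le D-2$ and $p<1$, then
\[
R_n(\cP)\asymp\Big(\frac{\log\log n}{\log n}\Big)^2 .
\]
The lower bound holds already for known Gaussian noise. The upper bound is attained by an estimator that knows neither the noise, nor the dimension, nor the reach (Theorems~\ref{thm:lower} and~\ref{thm:upper}). For bounded noise, $p=1$, the rate is $(\log n)^{-2}$ (Theorem~\ref{thm:bounded}).
\item[(3)] If $d=D-1$ and $p<1$, then $M$ is not identifiable, however small $\sigma$ is (Theorem~\ref{thm:hyper}).
\end{enumerate}

The idea is to look at the characteristic function of $Y$ on a sphere $\norm t=\lambda$. There, isotropic noise does not blur $G$. It only multiplies $G$ by an unknown weight, and the weighted measure still lives on $M$. The Fourier transform of a measure on one sphere determines, far from the support, the wave of frequency $\lambda$ that the measure emits. A set of codimension two does not disconnect space, so this wave can be continued analytically all the way to $M$, where it is singular.

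\subsection{Related work}

For noiseless data, and for noise perpendicular to the manifold, the rates are polynomial; see Genovese et al.\ (2012a), Kim and Zhou (2015) and Aamari and Levrard (2019). For Gaussian noise of small standard deviation $\sigma$, Fefferman et al.\ (2019) fit a manifold with error of order $\sigma^2$, and Li and Yao (2026) give a recent analysis of the same regime. These errors do not tend to zero with $n$. For known Gaussian noise of any size, Fefferman et al.\ (2023) recover manifolds that are exposed on the boundary of their convex hull, with error roughly $(\log n)^{-1/2}$. Brunel, Klusowski and Yang (2021) obtain a similar rate for convex supports.

Deconvolution with partly unknown noise is treated by Butucea and Matias (2005), who allow an unknown scale, and by Delaigle and Hall (2016), who use symmetry of the noise. Delaigle and Meister (2008) let the noise law vary between observations. The closest work is that of Capitao-Miniconi, Gassiat and Leh\'ericy (2023), which builds on Gassiat, Le Corff and Leh\'ericy (2022). There the noise is unknown, but it is independent of the signal and splits into two independent blocks of coordinates, and the signal satisfies a dependence condition. For compact supports, which need not be smooth, their Hausdorff rate is $1/\log n$ up to powers of $\log\log n$. An isotropic vector with two independent blocks is Gaussian, so their noise class meets ours only in the Gaussian laws. We know of no earlier consistent estimator of a manifold under noise of fixed size whose law is unknown and depends on the signal.

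Several of our tools come from inverse problems. That a far field determines a wave outside its source is Rellich's lemma [Colton and Kress (2013)]. Its consequences for the support of a source are studied by Kusiak and Sylvester (2003), and the recovery of point sources from a potential by El Badia and Ha-Duong (2000). Lemma~\ref{lem:far} is a far-to-near-field estimate of the type used by Isakov (1992). Lemma~\ref{lem:prop} uses the standard chain of balls [Alessandrini et al.\ (2009)]. The lower bounds combine rapidly oscillating perturbations, as in Mandache (2001), with moment matching, as in Wu and Yang (2020). What we add is the reduction of~\eqref{eq:model} to a source problem, the sharp stability estimate for sources carried by manifolds (Lemma~\ref{lem:fine}), and the counterexample for hypersurfaces.

\subsection{Notation}

The Euclidean norm is $\norm\cdot$, the open ball is $B(y,u)$, and $d(y,A)=\inf_{x\in A}\norm{x-y}$. The Hausdorff distance is
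\[
H(A,A')=\max\Big\{\sup_{x\in A}d(x,A'),\ \sup_{x\in A'}d(x,A)\Big\}.
\]
Convolution is denoted by $\star$, and the Fourier transform of a measure is $\mu^*(t)=\int e^{it\cdot x}\,d\mu(x)$. The law of $Y$ is $Q$ and its characteristic function is $q^*$. We put $\sigma_+=\max\{\sigma,1\}$.

The letters $c$ and $C$ stand for positive constants that may change from line to line. They may depend on $D$ and on the parameters $\kappa,b_0,b_1,p$ of Section~\ref{sec:assumptions}. They never depend on $n$, and they depend on $\sigma$ only where we say so. The lower bounds use the following form of Le Cam's lemma; see Yu (1997).

\begin{lemma}\label{lem:lecam}
If two members of $\cP$ have manifolds $M_0,M_1$ and data distributions $Q_0,Q_1$, then
\[
R_n(\cP)\ge\tfrac12H(M_0,M_1)\,\big(1-n\,\TV(Q_0,Q_1)\big).
\]
\end{lemma}

\section{Assumptions}\label{sec:assumptions}

Throughout, $D\ge3$. The \emph{reach} of $M$ is the largest $u$ such that every point at distance less than $u$ from $M$ has a unique nearest point on $M$. Fix $1\le d\le D-1$, $0<\kappa<1$, $0<b_0<b_1$, $0<p\le1$ and $\sigma>0$. The class $\cP=\cP(d,\kappa,b_0,b_1,p,\sigma)$ consists of the laws of $(X,R)$ with three properties.

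\begin{enumerate}
\item[(1)] \emph{Manifold.} The support $M$ of $X$ is a compact $d$-dimensional $C^2$ submanifold without boundary. It lies in the closed unit ball and has reach at least $\kappa$.
\item[(2)] \emph{Density.} The law $G$ of $X$ has a density between $b_0$ and $b_1$ with respect to Hausdorff measure on $M$.
\item[(3)] \emph{Noise.} $\P(R\le\sigma\mid X)\ge p$ almost surely.
\end{enumerate}

No continuity is required of the density, or of the conditional law of $R$. The model includes Gaussian noise whose variance is an unknown bounded function of $X$, spherical Cauchy noise and uniform noise in a ball. It also includes mixtures in which a fraction $1-p$ of the points is thrown arbitrarily far. The noise may be much larger than the manifold.

For the negative results we need the class to contain a round sphere with room to spare:
\begin{equation}\label{eq:S}
b_0<1/\mathrm{vol}(aS^d)<b_1\qquad\text{for some }a\in(\kappa,1).
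\end{equation}

We use some standard facts about positive reach [Federer (1959), Theorems 4.8 and 4.18; Niyogi, Smale and Weinberger (2008); Aamari and Levrard (2018)]. If $e$ is a unit normal to $M$ at $x_0$, then
\begin{equation}\label{eq:federer}
|e\cdot(x-x_0)|\le\frac{\norm{x-x_0}^2}{2\kappa},\qquad x\in M.
\end{equation}
The function $d(\cdot,M)$ is $C^1$ on $\{0<d(\cdot,M)<\kappa\}$, and its gradient is the unit vector pointing away from the nearest point. Finally,
\begin{equation}\label{eq:mass}
G(B(y,u))\le Cu^d\quad(y\in\R^D,\ u>0),\qquad G(B(x,u))\ge cu^d\quad(x\in M,\ u\le1).
\end{equation}
It follows from~\eqref{eq:mass} that the number of balls of radius $u\le1$ needed to cover $M$ is of order $u^{-d}$. Summing over dyadic shells also gives
\begin{equation}\label{eq:integral}
\int(s+\norm{x-y})^{-m}\,dG(x)\le C_m\,s^{d-m},\qquad m>d,\ s>0,\ y\in\R^D.
\end{equation}

\section{Identifiability}

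We begin with a result that needs neither a manifold nor a bound on the noise.

\begin{theorem}\label{thm:ident}
Consider all laws of $(X,R)$ for which $X$ is supported on a compact set of $(D-1)$-dimensional Hausdorff measure zero. Two such laws that give the same distribution to $Y=X+R\Theta$ are equal.
\end{theorem}

Let $\psi(u)=\E e^{iu\Theta_1}$, where $\Theta_1$ is the first coordinate of $\Theta$. This is a real function with $|\psi|\le1$. Conditioning on $(X,R)$ gives the identity on which the paper rests:
\begin{equation}\label{eq:key}
q^*(t)=\int e^{it\cdot x}\,w_\lambda(x)\,dG(x)\quad\text{for }\norm t=\lambda,\qquad w_\lambda(x)=\E[\psi(\lambda R)\mid X=x].
\end{equation}

We next introduce the outgoing fundamental solution of $\Delta+\lambda^2$. Put $\alpha=D/2-1$, and let $J_\nu$ and $H^{(1)}_\nu$ be the Bessel and Hankel functions. For $\xi\in\mathbb C\setminus(-\infty,0]$ and $\lambda>0$ define
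\[
F_1(\xi)=c_\alpha\,\xi^{-\alpha/2}H^{(1)}_\alpha(\sqrt\xi),\qquad F_\lambda(\xi)=\lambda^{2\alpha}F_1(\lambda^2\xi),\qquad F_0(\xi)=\xi^{-\alpha},
\]
where $c_\alpha=i\pi2^{-\alpha}/\Gamma(\alpha)$. Then $N_\lambda(z)=F_\lambda(\norm z^2)$ is locally integrable, and $(\Delta+\lambda^2)N_\lambda$ is a nonzero multiple of the point mass at $0$.

The series for the Hankel function gives $F_1(\xi)=\xi^{-\alpha}A_1(\xi)+A_2(\xi)+A_3(\xi)\log\xi$. Here the $A_i$ are entire, $A_1(0)=1$, and $A_3=0$ when $D$ is odd. Hence, uniformly over $\lambda\in[0,1]$ and over bounded $z$ and $\xi$,
\begin{equation}\label{eq:kernel}
N_\lambda(z)=\norm z^{2-D}\big(1+O(\norm z)\big),\qquad F_\lambda''(\xi)=\alpha(\alpha+1)\,\xi^{-D/2-1}\big(1+O(|\xi|)\big).
\end{equation}

\begin{lemma}\label{lem:far}
Let $\mu$ be a signed measure of total variation at most $2$ on the closed unit ball. Let $\lambda>0$, $U=N_\lambda\star\mu$ and $\delta^2=\int_{S^{D-1}}|\mu^*(\lambda\omega)|^2\,d\omega$.
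\begin{enumerate}
\item[(a)] If $\delta=0$, then $U(y)=0$ for $\norm y>1$.
\item[(b)] If $\lambda\le1$, then for every integer $k\ge1$ and $2\le\norm y\le4$,
\[
|U(y)|\le\delta\,(Ck/\lambda)^k+C(2/3)^k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_l^\alpha$ be the Gegenbauer polynomials. By the expansion of a plane wave [Watson (1944), Section 11.5], the component of $\omega\mapsto\mu^*(\lambda\omega)$ in the spherical harmonics of degree $l$ is
\[
a_l(\omega)=2^\alpha\Gamma(\alpha)(\alpha+l)\,i^l\int\frac{J_{\alpha+l}(\lambda\norm x)}{(\lambda\norm x)^\alpha}\,C_l^\alpha\Big(\frac{\omega\cdot x}{\norm x}\Big)\,d\mu(x).
\]
By Gegenbauer's addition theorem [Watson (1944), Section 11.4],
\begin{equation}\label{eq:series}
U(y)=c_\alpha\lambda^{2\alpha}\sum_{l=0}^\infty i^{-l}\,\frac{H^{(1)}_{\alpha+l}(\lambda\norm y)}{(\lambda\norm y)^\alpha}\,a_l\Big(\frac y{\norm y}\Big),\qquad\norm y>1.
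\end{equation}
This proves (a).

For $\nu\ge1/2$ and $u>0$ we have
\[
|J_\nu(u)|\le\frac{(u/2)^\nu}{\Gamma(\nu+1)},\qquad|H^{(1)}_\nu(u)|\le\frac{e^u\,\Gamma(\nu)}{\pi}\Big(\frac2u\Big)^\nu.
\]
The first bound is in Watson (1944), Section 3.31. For the second, Hankel's integral (Section 6.12) bounds $|H^{(1)}_\nu(u)|$ by
\[
\frac{2(2u)^{-\nu}}{\sqrt\pi\,\Gamma(\nu+1/2)}\int_0^\infty e^{-v}\big(v(v+2u)\big)^{\nu-1/2}\,dv .
\]
The integral is at most $e^u\Gamma(2\nu)$, because $v(v+2u)\le(v+u)^2$, and the duplication formula gives the claim.

For $\lambda\le1$ and $2\le\norm y\le4$, the $l$th term of~\eqref{eq:series} is therefore at most $C\,\Gamma(\alpha+l)\lambda^{-l}\sup|a_l|$. We have two bounds for $a_l$:
\[
\sup|a_l|\le C(l+1)^D\delta,\qquad\sup|a_l|\le C(l+1)^D\frac{(\lambda/2)^l}{\Gamma(\alpha+l)}.
\]
The first holds because the harmonics of degree $l$ span a space of dimension at most $C(l+1)^D$. The second follows from the bound on $J_\nu$ and from $|C_l^\alpha|\le C(l+1)^D$ on $[-1,1]$. Use the first for $l\le k$ and the second for $l>k$.
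\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Let $(X,R)$ and $(X',R')$ give the same $Q$, and let $K$ be the union of the two supports. By scaling we may assume that $K$ lies in the unit ball. If $y\notin K$, the radial projection of $K$ onto the unit sphere about $y$ is Lipschitz, so its image has measure zero. Some ray from $y$ therefore misses $K$. Thus the complement of $K$ is connected.

Fix $\lambda>0$ and let $\mu=w'_\lambda G'-w_\lambda G$. By~\eqref{eq:key} and Lemma~\ref{lem:far}(a), $U=N_\lambda\star\mu$ vanishes outside the unit ball. It is real analytic off $K$, so it vanishes off $K$, and hence almost everywhere. Applying $\Delta+\lambda^2$ gives $\mu=0$. Consequently, for every Borel set $A$ and every $t\ne0$,
\[
\E\big[e^{it\cdot R\Theta};\,X\in A\big]=\E\big[e^{it\cdot R'\Theta};\,X'\in A\big].
\]
By continuity this also holds at $t=0$. So $(X,R\Theta)$ and $(X',R'\Theta)$ have the same law.
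\end{proof}

\section{Unbounded noise}\label{sec:unbounded}

In this section $d\le D-2$ and $n\ge16$. We track the dependence on $\sigma$ when it is large, and set
\[
\rho_n=\min\bigg\{1,\ \Big(\frac{\log(\sigma_+\log n)}{\log n}\Big)^2\bigg\}.
\]
For fixed $\sigma$ this is of order $(\log\log n/\log n)^2$.

\begin{theorem}\label{thm:lower}
Suppose that $p<1$ and that~\eqref{eq:S} holds. Then $R_n(\cP)\ge c\rho_n$, where $c$ depends on $\sigma$ only through $\min\{\sigma,1\}$. The bound remains true when the noise is known to be $N(0,\tau^2I)$ and independent of $X$, with $\tau$ chosen so that $\P(R\le\sigma)=p$.
\end{theorem}

\begin{proof}
Let $k\ge1$ be an integer and $\varepsilon=c_0k^{-2}$. For $\omega\in S^d$ put $f(\omega)=\mathrm{Re}\,(\omega_1+i\omega_2)^k$. Let $G_\pm$ be the law of
\[
\big(a\omega,\ \pm\varepsilon f(\omega),\ 0,\ldots,0\big)\in\R^D
\]
for uniform $\omega$, and let $M_\pm$ be its support.

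The $C^2$ norm of $f$ is $O(k^2)$. So $M_\pm$ is the image of the sphere $aS^d$ under a shear of $\R^D$ that is within $O(c_0)$ of the identity in $C^2$. By~\eqref{eq:S} and the stability of reach under such maps [Federer (1959), Theorem 4.19], conditions (1) and (2) hold for all $k$ if $c_0$ is small.

The point of $M_+$ with $\omega=(1,0,\ldots,0)$ is at distance at least $\varepsilon$ from $M_-$. Indeed, $f\ge0$ within $1/(2k)$ of this $\omega$, and $a/(2k)\ge\varepsilon$. Hence $H(M_+,M_-)\ge\varepsilon$.

All moments of $\mu=G_+-G_-$ of degree less than $k$ vanish. Monomials that are even in coordinate $d+2$ have the same integral under $G_+$ and $G_-$. For the other monomials, consider the polar angle of $(\omega_1,\omega_2)$. An odd power of $f$ contains only angular frequencies that are odd multiples of $k$, while a polynomial in $\omega$ of degree less than $k$ contains only frequencies below $k$. So both integrals are zero.

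Let $\phi$ be the $N(0,\tau^2I)$ density and $q_\pm=\phi\star G_\pm$. By the Cauchy--Schwarz inequality,
\[
4\,\TV(Q_+,Q_-)^2\le\int\frac{(q_+-q_-)^2}{\phi}=\iint e^{x\cdot x'/\tau^2}\,d\mu(x)\,d\mu(x')\le4\sum_{l\ge k}\frac{\tau^{-2l}}{l!}\le4e^{1/\tau^2}\Big(\frac e{k\tau^2}\Big)^k.
\]
Put $u=\sigma_+\log n$ and $k=\lceil C_1\max\{1,\log n/\log u\}\rceil$. Since $\log u\le\sqrt u$, we have $k\sigma_+^2\ge C_1\sqrt u$. Also $\tau\ge c\sigma_+$. For large $C_1$ this gives $k\tau^2/e\ge\sqrt u$, and so
\[
\TV(Q_+,Q_-)\le Cu^{-k/4}\le Cn^{-C_1/4}\le\frac1{2n}.
\]
Lemma~\ref{lem:lecam} now gives $R_n(\cP)\ge\varepsilon/4\ge c\rho_n$.
\end{proof}

We turn to the upper bound. Let $\cP_*$ be the union of the classes $\cP(d,\kappa,b_0,b_1,p,\sigma)$ over $1\le d\le D-2$.

\begin{theorem}\label{thm:upper}
We have $R_n(\cP_*)\le C\rho_n$, where $C$ does not depend on $\sigma$. Moreover, there is a single estimator $\widetilde M$, depending only on $D$, such that for every choice of $\kappa,b_0,b_1,p,\sigma$,
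\[
\sup_{P\in\cP_*}\E_P\big[H(\widetilde M,M)\big]\le C'\Big(\frac{\log\log n}{\log n}\Big)^2,
\]
where $C'$ depends on $D$ and on these five parameters.
\end{theorem}

The estimators are defined as follows. Let $\widehat q^*(t)=n^{-1}\sum_ie^{it\cdot Y_i}$, and let $\norm\cdot_2$ be the $L^2$ norm for the uniform distribution on $\{\norm t\le1\}$. Fix a sequence in $\cP_*$ whose functions $q^*$ are dense, in this norm, among those of $\cP_*$. Take the first member $P'$ of the sequence with
\begin{equation}\label{eq:estimator}
\norm{\widehat q^*-q'^*}_2<2n^{-1/4},
\end{equation}
and let $\widehat M$ be its manifold.

For $\widetilde M$, let $\cP_*^{(m)}$ be the class with $\kappa=b_0=p=1/m$ and $b_1=\sigma=m$, where $m\ge2$. Apply the same rule to the smallest $m$ for which it finds a $P'$. If no $P'$ is found, the estimate is $\{0\}$.

The weights $w_\lambda$ in~\eqref{eq:key} can be negative. The first lemma shows that their average over a few frequencies is positive.

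\begin{lemma}\label{lem:weights}
There is an integer $L=L(D,p)$ with the following property. If $2^{-j-1}\le\sigma_+\lambda_j\le2^{-j}$ for $j=1,\ldots,L$, then $L^{-1}\sum_jw_{\lambda_j}\ge p/2$ almost everywhere, for every $P\in\cP_*$.
\end{lemma}

\begin{proof}
We have $\psi(u)\ge1-u^2/2$ and, because $D\ge3$, $|\psi(u)|\le C/u$. For any $r\ge0$, the terms of $\sum_j\psi(\lambda_jr)$ with $\lambda_jr\le1$ are positive, and the others are dominated by a geometric series. So the sum is at least $-C_0$, with $C_0=C_0(D)$. For $r\le\sigma$ it is at least $7L/8$. The average weight is thus at least $7p/8-C_0/L$.
\end{proof}

The next three lemmas make no mention of noise. They share the following setting.

\medskip\noindent\textbf{Setting (A).}
The pairs $(M,G)$ and $(M',G')$ satisfy conditions (1) and (2), with dimensions $d,d'\le D-2$. For $j=1,\ldots,L$ we have a frequency $\lambda_j\in[0,1]$ and real weights $w_j$, $w'_j$ bounded by $1$ in absolute value. Their averages $\bar w$ and $\bar w'$ over $j$ are at least $p/2$. Put
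\[
\mu_j=w'_jG'-w_jG,\qquad U_j=N_{\lambda_j}\star\mu_j.
\]
For some $R_0\ge3$ and $k\ge1$, and for all $j$,
\[
|U_j(y)|\le e^{-k}\qquad\text{when }R_0-1\le\norm y\le R_0+1.
\]
Constants may now depend on $R_0$, but not on $k$ or the $\lambda_j$.

\begin{lemma}\label{lem:prop}
In setting (A), for each $u\in(0,1)$ there are constants $c_u,C_u>0$ such that
\[
|U_j(y)|\le C_ue^{-c_uk}\qquad\text{whenever }\norm y\le R_0\text{ and }d(y,M\cup M')\ge u.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon<u/4$, and cover $M\cup M'$ by at most $C\varepsilon^{2-D}$ balls of radius $\varepsilon$ centered on it. A ray from $y$ that passes within $\varepsilon$ of $M\cup M'$ meets one of the doubled balls. The directions of such rays have measure at most $C\varepsilon^{2-D}(\varepsilon/u)^{D-1}=C\varepsilon u^{1-D}$. For a suitable $\varepsilon=\varepsilon(u)$, some ray from $y$ therefore stays at distance at least $\varepsilon$ from $M\cup M'$.

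The function
\begin{equation}\label{eq:lift}
(y,y_{D+1})\mapsto U_j(y)\cosh(\lambda_jy_{D+1})
\end{equation}
is harmonic in $\R^{D+1}$ for $y\notin M\cup M'$. The mean square of a harmonic function over a sphere is a log-convex function of the logarithm of the radius. Together with the Poisson formula, this gives the three-ball inequality
\[
\sup_{B(z,2\varrho)}|U_j|\le C\Big(\sup_{B(z,\varrho)}|U_j|\Big)^\theta\Big(\sup_{B(z,4\varrho)}|U_j|\Big)^{1-\theta},
\]
with an absolute constant $\theta\in(0,1)$, whenever $\varrho\le1/4$ and the closure of $B(z,4\varrho)$ misses $M\cup M'$.

Take $\varrho=\varepsilon/8$ and $z$ on the part of the ray inside the ball of radius $R_0$. By~\eqref{eq:kernel}, the last factor is bounded by a constant depending on $\varepsilon$. Start where the ray reaches $\norm z=R_0$, and walk back to $y$ in steps of length at most $\varrho$. Each step multiplies the exponent $k$ by $\theta$, and there are at most $1+2R_0/\varrho$ steps.
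\end{proof}

\begin{lemma}\label{lem:coarse}
In setting (A), for each $h_0>0$ there is a $k_0$ such that $k\ge k_0$ implies $H(M,M')\le h_0$ and $d=d'$.
\end{lemma}

\begin{proof}
Suppose that $d(x',M)>h_0$ for some $x'\in M'$. Let $y$ be obtained from $x'$ by moving a distance $u<\min\{h_0,\kappa\}/2$ along a normal to $M'$. Then $d(y,M\cup M')=u$ and $d(y,M)\ge h_0/2$. By~\eqref{eq:kernel} and $\bar w'\ge p/2$,
\[
\mathrm{Re}\,\frac1L\sum_jU_j(y)\ge\frac p4\int\norm{x-y}^{2-D}\,dG'(x)-C-Ch_0^{2-D}.
\]
By~\eqref{eq:mass} and $d'\le D-2$, the integral is at least
\[
c\int_u^1v^{1-D}\,G'(B(x',v))\,dv\ge c\log(1/u).
\]
So for a suitable $u=u(h_0)$ some $|U_j(y)|$ is at least $1$. For large $k$ this contradicts Lemma~\ref{lem:prop}. The same argument applies with $M$ and $M'$ exchanged.

We may assume that $h_0$ is small. The covering numbers of $M$ and $M'$ at scales of order $h_0$ are then comparable, which forces $d=d'$.
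\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:fine}
In setting (A), $H(M,M')\le Ck^{-2}$.
\end{lemma}

\begin{proof}
Let $h=H(M,M')>0$. Since $h\le2$, we may take $k$ large. By Lemma~\ref{lem:coarse} we may then assume that $d=d'$ and $h\le h_0$, for a small constant $h_0$ to be chosen. Exchanging the manifolds if necessary, we have $h=d(x',M)$ for some $x'\in M'$. Use the point of $M$ nearest to $x'$ as the origin of coordinates, and let $e=x'/h$.

The unit vector $e$ is normal to $M$ at $0$. It is also normal to $M'$ at $x'$, because $x'$ maximizes $d(\cdot,M)$ over $M'$. Since $D-d\ge2$, there is a second unit normal $v$ to $M$ at $0$ with $v\perp e$. Put
\[
r=\kappa/2,\qquad s=\eta\sqrt h,\qquad A=h\,s^{d-D-1}.
\]
The constant $\eta\in(0,1)$ will be fixed in Step 3. We then take $h_0$ so small that $h\le s/4$ and $s\le r/4$. The constants $c$ and $C$ in Steps 1--3 do not depend on $\eta$. By~\eqref{eq:federer}, and because $M'$ lies within $h$ of $M$,
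\begin{equation}\label{eq:flat}
|e\cdot x|+|v\cdot x|\le C(h+\norm x^2),\qquad\norm{x-rv}\ge r-h,\qquad x\in M\cup M'.
\end{equation}

\smallskip\noindent\emph{Step 1: a holomorphic function.}
For real $\zeta$ with $|\zeta-r|<r-h$, let $W_j(\zeta)=(\partial_e\partial_vU_j)(\zeta v)$. Since $e\perp v$,
\begin{equation}\label{eq:W}
W_j(\zeta)=4\int F''_{\lambda_j}\big(\xi(x,\zeta)\big)\,(e\cdot x)\,(v\cdot x-\zeta)\,d\mu_j(x),
\end{equation}
where $\xi(x,\zeta)=\norm x^2-2\zeta\,v\cdot x+\zeta^2$. Factor $\xi=(\zeta-\beta)(\zeta-\bar\beta)$, with
\[
\beta=v\cdot x+i\sqrt{\norm x^2-(v\cdot x)^2}.
\]
Then $|\beta|=\norm x$ and $|\beta-r|=\norm{x-rv}\ge r-h$. For complex $\zeta$ with $|\zeta-r|<r-h$, both $(\zeta-\beta)/(r-\beta)$ and $(\zeta-\bar\beta)/(r-\bar\beta)$ have positive real part. Hence $\xi\notin(-\infty,0]$, and~\eqref{eq:W} extends $W_j$ holomorphically to this disc.

Let $\mathbb D=\{|\zeta-r|\le r-s/2\}$. For $\zeta\in\mathbb D$ we have $|\zeta|\ge s/2$ and
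\begin{equation}\label{eq:xi}
|\xi|\ge s^2/16\quad\text{for all }x\in M\cup M',\qquad|\xi|\ge\norm x^2/4\quad\text{if }\norm x\ge2|\zeta|.
\end{equation}
Split~\eqref{eq:W} at $\norm x=2|\zeta|$. By~\eqref{eq:mass}, \eqref{eq:kernel}, \eqref{eq:flat} and~\eqref{eq:xi},
\[
|W_j(\zeta)|\le C\,\frac{(h+|\zeta|^2)\,|\zeta|^{d+1}}{s^{D+2}}+C\int_{\norm x\ge s}\frac{h+\norm x^2}{\norm x^{D+1}}\,d(G+G')(x).
\]
Since $s^2\le h$, the first term is at most $CA(|\zeta|/s)^{d+3}$. Since $D-1>d$, \eqref{eq:integral} bounds the second by $C(hs^{d-D-1}+s^{d-D+1})\le CA$. So the holomorphic function
\[
f_j(\zeta)=A^{-1}(s/\zeta)^{d+3}\,W_j(\zeta)
\]
satisfies $|f_j|\le C$ on $\mathbb D$.

\smallskip\noindent\emph{Step 2: $W_j(s)$ is small.}
The ball $B(rv,r/4)$ is at distance at least $r/2$ from $M\cup M'$. By Lemma~\ref{lem:prop}, $|U_j|\le Ce^{-ck}$ on it. The interior estimates for the harmonic function~\eqref{eq:lift} then give $|W_j^{(m)}(r)|\le C^{m+1}m!\,e^{-ck}$ for all $m\ge0$. So $|W_j|\le Ce^{-ck}$ on a complex disc $|\zeta-r|\le c_1$, with $c_1\le r/4$. The same bound holds there for $f_j$, because $A^{-1}s^{d+3}=s^{D+4}/h\le1$.

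Apply Hadamard's three-circle theorem to $f_j$, with center $r$ and radii $c_1<r-s<r-s/2$. The weight given to the inner circle is
\[
\frac{\log\big((r-s/2)/(r-s)\big)}{\log\big((r-s/2)/c_1\big)}\ge cs.
\]
The point $\zeta=s$ lies on the middle circle. Therefore
\begin{equation}\label{eq:small}
|W_j(s)|=A\,|f_j(s)|\le CA\,e^{-cks}.
\end{equation}

\smallskip\noindent\emph{Step 3: the average of the $W_j(s)$ is large.}
At $\zeta=s$ we have $\xi=\norm{x-sv}^2$, which by~\eqref{eq:xi} is of order $(s+\norm x)^2$. Also $|v\cdot x-s|\le s+\norm x$.

On $M$, \eqref{eq:federer} gives $|e\cdot x|\le C\norm x^2$. On $M'$, \eqref{eq:federer} at the point $x'$ gives $e\cdot x=h+O\big((s+\norm x)^2\big)$. By~\eqref{eq:integral}, these quadratic terms contribute to~\eqref{eq:W} at most
\[
C\int(s+\norm x)^{1-D}\,d(G+G')\le Cs^{d-D+1}=C\eta^2A.
\]
What remains is $4h\int F''_{\lambda_j}(\xi)\,(v\cdot x-s)\,w'_j\,dG'$. By~\eqref{eq:flat} and~\eqref{eq:integral}, dropping $v\cdot x$ changes this by at most
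\[
Ch\,(hs^{d-D-2}+s^{d-D})=CA\,(h/s+s).
\]
Replacing $F''_{\lambda_j}$ by its leading term in~\eqref{eq:kernel} changes it by a further $Chs\cdot s^{d-D}=CAs^2$ at most. Now $h/s=\sqrt h/\eta$ and $s\le\sqrt h/\eta$. Averaging over $j$ gives
\[
\frac1L\sum_jW_j(s)=-4\alpha(\alpha+1)\,hs\int\xi^{-D/2-1}\,\bar w'\,dG'+O\Big(A\eta^2+A\frac{\sqrt h}\eta\Big).
\]
The integrand is positive. On $B(x',s)$ it is at least $cs^{-D-2}$, and this ball has $G'$-mass at least $cs^d$. So the main term is at least $c_2A$ in absolute value. Choose $\eta$, and then $h_0$, so that the error term is at most $c_2A/2$.

\smallskip
For some $j$ we now have $|W_j(s)|\ge c_2A/2$. By~\eqref{eq:small}, $k\eta\sqrt h=ks\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first prove a stability inequality. If $P,P'\in\cP_*$ and $\norm{q^*-q'^*}_2\le\delta\le e^{-3}$, then
\begin{equation}\label{eq:stability}
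H(M,M')\le CK^{-2},\qquad\text{where }K=\frac{\log(1/\delta)}{\log\big(\sigma_+\log(1/\delta)\big)}.
\end{equation}
Since $H(M,M')\le2$, we may assume that $K$ is large.

Take $L$ from Lemma~\ref{lem:weights}. Integration in polar coordinates shows that, for each $j\le L$, there is a $\lambda_j$ with $2^{-j-1}\le\sigma_+\lambda_j\le2^{-j}$ and
\[
\int_{S^{D-1}}|q^*(\lambda_j\omega)-q'^*(\lambda_j\omega)|^2\,d\omega\le C\sigma_+^D\delta^2.
\]
Let $w_j$ and $w'_j$ be the weights in~\eqref{eq:key} at frequency $\lambda_j$, and define $U_j$ as in setting (A). By~\eqref{eq:key} and Lemma~\ref{lem:far}(b), for every integer $k\ge1$,
\[
|U_j(y)|\le\delta\,\sigma_+^{D/2}(Ck\sigma_+)^k+C(2/3)^k,\qquad2\le\norm y\le4.
\]
Take $k=\lfloor c_3K\rfloor$ with $c_3$ small. As $K$ is large, $D\le k\le\log(1/\delta)$, and so
\[
\sigma_+^{D/2}(Ck\sigma_+)^k\le\big(C\sigma_+\log(1/\delta)\big)^{2k}\le\delta^{-1/2}.
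\]
Hence $|U_j(y)|\le e^{-cK}$ for $2\le\norm y\le4$. Setting (A) holds with $R_0=3$ and with $cK$ in place of $k$, and Lemma~\ref{lem:fine} gives~\eqref{eq:stability}.

Now let $P\in\cP_*$ be the true law. Whatever the tails of $Y$, we have $\E\norm{\widehat q^*-q^*}_2^2\le1/n$. So $\norm{\widehat q^*-q^*}_2\le n^{-1/4}$ with probability at least $1-n^{-1/2}$. On this event some $P'$ in the sequence satisfies~\eqref{eq:estimator}, and the selected one has $\norm{q^*-q'^*}_2\le3n^{-1/4}$. By~\eqref{eq:stability}, $H(\widehat M,M)\le C\rho_n$; for bounded $n$ this is trivial. Off the event the loss is at most $2$, and $n^{-1/2}\le C\rho_n$.

For $\widetilde M$, choose $m_0$ with $\cP_*\subset\cP_*^{(m_0)}$. On the same event the selected index is at most $m_0$. The classes are nested, so $P$ and $P'$ both belong to $\cP_*^{(m_0)}$, and~\eqref{eq:stability} applies in that class.
\end{proof}

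\begin{remark}
Gaussian noise belongs to the model. So Theorems~\ref{thm:lower} and~\ref{thm:upper} also give the exact rate for known Gaussian noise on compact manifolds of codimension at least two. It is faster than the lower bound $1/\log n$ of Genovese et al.\ (2012b), whose least favorable manifolds are unbounded. Those authors conjectured that fitting the empirical characteristic function would improve on thresholding a deconvolution estimator. Rule~\eqref{eq:estimator} is an estimator of that kind, with the noise law as a nuisance parameter.
\end{remark}

\begin{remark}
The two normal directions in Lemma~\ref{lem:fine} are what make the bound sharp. The densities $g$ and $g'$ of $G$ and $G'$ may differ by a constant amount, an effect far larger than that of a displacement by $h$. The kernel in~\eqref{eq:W} vanishes on the hyperplane $e\cdot x=0$ for every complex $\zeta$, so it hardly sees $g-g'$. Without this cancellation, \eqref{eq:small} would carry a factor that is a negative power of $s$, and the rate would lose a power of $\log\log n$.
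\end{remark}

\section{Bounded noise}

When $p=1$ we can work at frequency zero, and the iterated logarithm disappears. In this section the constants depend on $\sigma$.

\begin{theorem}\label{thm:bounded}
Suppose that $d\le D-2$, that $p=1$ and that~\eqref{eq:S} holds. Then $R_n(\cP)\asymp(\log n)^{-2}$.
\end{theorem}

\begin{proof}
For the lower bound, take $G_\pm$ from the proof of Theorem~\ref{thm:lower}. Let the noise be independent of $X$ and equal to the average of $k$ independent vectors, each uniform on $B(0,\sigma)$. Its characteristic function is $\chi(t/k)^k$, where $\chi\in L^2$ and $\theta=\sup_{\norm t\ge e^{-2}}|\chi(t)|<1$.

The moments of $\mu=G_+-G_-$ vanish below degree $k$. So $|\mu^*(t)|\le2\norm t^k/k!\le2e^{-k}$ for $\norm t\le k/e^2$. By Parseval's identity,
\[
\int(q_+-q_-)^2\le Ck^De^{-2k}+Ck^D\theta^{2k-2}.
\]
Both densities are supported in $B(0,2+\sigma)$, so $\TV(Q_+,Q_-)\le Ce^{-ck}$. Take $k=\lceil C\log n\rceil$ and apply Lemma~\ref{lem:lecam}.

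For the upper bound, let $\Omega=\{\sigma+2\le\norm y\le\sigma+6\}$. The mean value property of harmonic functions gives
\[
\E\norm{Y-y}^{2-D}=(N_0\star G)(y),\qquad y\in\Omega.
\]
The variable inside the expectation is bounded by $1$. Define $\widehat M$ as in~\eqref{eq:estimator}, but compare $n^{-1}\sum_i\norm{Y_i-y}^{2-D}$ with $N_0\star G'$, in the $L^2$ norm for the uniform distribution on $\Omega$.

With probability at least $1-n^{-1/2}$, the harmonic function $N_0\star(G'-G)$ has norm at most $3n^{-1/4}$. It is then bounded by $Cn^{-1/4}$ for $\sigma+3\le\norm y\le\sigma+5$. For large $n$, setting (A) holds with $L=1$, $\lambda_1=0$, unit weights, $R_0=\sigma+4$ and $k=\frac15\log n$. Lemma~\ref{lem:fine} completes the proof.
\end{proof}

\section{Hypersurfaces}\label{sec:hyper}

If the noise may be as large as the manifold, it is easy to see that codimension one is different. A sphere with noise uniform on a second sphere gives the same data as the second sphere with noise uniform on the first. The next theorem shows that the failure persists however small $\sigma$ is.

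\begin{theorem}\label{thm:hyper}
Suppose that $d=D-1$, that $p<1$ and that~\eqref{eq:S} holds. For every $\sigma>0$, the class $\cP$ contains two laws with different manifolds and the same distribution of $Y$. Hence $\inf_nR_n(\cP)>0$.
\end{theorem}

\begin{proof}
Call a function \emph{axial} if it is invariant under all rotations of the first two coordinates. We construct a small perturbation $M$ of a sphere that is not invariant under these rotations, but for which $q^*$ is axial. Rotating the model then changes $M$ and leaves $Q$ fixed. We rescale so that the sphere in~\eqref{eq:S} has radius $1$. Constants in this proof may depend on everything except $\varepsilon$.

\smallskip\noindent\emph{Step 1: a base noise.}
Convolve $(1+\norm z)^{-D-1}$ with a nonzero, nonnegative, radial Schwartz function whose Fourier transform has compact support. After normalizing and rescaling, we obtain a radial density $\phi$ and a number $T$ such that
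\[
\phi(z)\asymp(1+\norm z)^{-D-1},\qquad\int_{B(0,\sigma)}\phi>p,\qquad\phi^*(t)=0\ \text{ for }\norm t\ge T.
\]
Fix an integer $k>T+1$ and put $I=[0,(T+1)^2]$. Let $\Omega_\varepsilon$ be the domain bounded by
\[
M=\big\{\big(1+\varepsilon\,\mathrm{Re}\,(\omega_1+i\omega_2)^k\big)\,\omega:\ \omega\in S^{D-1}\big\}.
\]

\smallskip\noindent\emph{Step 2: weights on $M$.}
We find real functions $g_s$ on $M$, for $s\in I$, with two properties. First, $g_s-1$ and each of its derivatives in $s$ are $O(\varepsilon)$, uniformly on $M\times I$. Second, $\int_Me^{it\cdot x}g_s(x)\,dx$ is an axial function of $t$ on the sphere $\norm t^2=s$.

Fix $\gamma>D$. We work with real functions on the unit ball $\Omega_0$ that are invariant under the rotation by $2\pi/k$ of the first two coordinates. Among these, let $\mathcal X$ be the functions in $W^{2,\gamma}$ that vanish on the boundary, and let $\mathcal Y$ be those in $L^\gamma$. Let $\mathcal E\subset\mathcal Y$ consist of the axial functions supported in the ball of radius $1/2$. Define
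\[
\mathcal T_{0,s}:\mathcal X\times\mathcal E\to\mathcal Y,\qquad\mathcal T_{0,s}(v,F)=(\Delta+s)v-F.
\]

This map is onto for each $s\in I$. By the $L^\gamma$ theory of the Dirichlet problem [Gilbarg and Trudinger (2001), Chapter 9], $\Delta+s$ is Fredholm on $\mathcal X$. Its range is the annihilator of the Dirichlet eigenfunctions $u\in\mathcal X$ with eigenvalue $s$. The component of such a $u$ with angular frequency $m$ is again an eigenfunction, and it satisfies $\int\norm{\nabla u_m}^2\ge m^2\int u_m^2$. Since $m$ is a multiple of $k$ and $k^2>s$, only $m=0$ can occur. So $u$ is axial. It is also analytic, so it cannot be orthogonal to $\mathcal E$ unless it is zero.

It follows that $\mathcal T_{0,s}$ has a bounded right inverse $\mathcal S_s$. We can take $\mathcal S_s$ smooth in $s$, by using $\mathcal S_{s_0}(\mathcal T_{0,s}\mathcal S_{s_0})^{-1}$ near each $s_0$ and a partition of unity on $I$.

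Let $v^0_s$ be the radial solution of $(\Delta+s)v=0$ with value $0$ and radial derivative $-1$ at radius $1$. Multiply it by a smooth radial cutoff that equals $1$ beyond radius $1/2$ and $0$ within radius $1/4$. With $F^0_s=(\Delta+s)v^0_s$, the pair $(v^0_s,F^0_s)$ lies in the kernel of $\mathcal T_{0,s}$ and is smooth in $s$.

Map $\Omega_0$ onto $\Omega_\varepsilon$ by a radial stretching that commutes with the rotation by $2\pi/k$, is the identity on the ball of radius $1/2$, and is within $O(\varepsilon)$ of the identity in $C^2$. Pulling back the Laplacian of $\Omega_\varepsilon$ gives an operator $\mathcal T_{\varepsilon,s}$. The difference $\mathcal T_{\varepsilon,s}-\mathcal T_{0,s}$ does not depend on $s$ and has norm $O(\varepsilon)$. For small $\varepsilon$, the pair
\[
(v_s,F_s)=(v^0_s,F^0_s)-\mathcal S_s(\mathcal T_{\varepsilon,s}\mathcal S_s)^{-1}\mathcal T_{\varepsilon,s}(v^0_s,F^0_s)
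\]
lies in the kernel of $\mathcal T_{\varepsilon,s}$. It differs from $(v^0_s,F^0_s)$ by $O(\varepsilon)$, and the same is true of each derivative in $s$.

Regard $v_s$ as a function on $\Omega_\varepsilon$, and let $g_s$ be its inward normal derivative on $M$. The first property follows from the embedding of $W^{2,\gamma}$ in $C^1$. For $\norm t^2=s$, Green's formula gives
\[
\int_Me^{it\cdot x}g_s(x)\,dx=-\int e^{it\cdot x}F_s(x)\,dx.
\]
Since $F_s$ is axial, this is the second property.

\smallskip\noindent\emph{Step 3: the model.}
Let $G$ have density proportional to $g_0$ on $M$. For small $\varepsilon$, conditions (1) and (2) hold by~\eqref{eq:S}. Let $\chi$ be a smooth function on $[0,\infty)$ that equals $1$ on $[0,T^2]$ and vanishes beyond $(T+1/2)^2$. For $x\in M$, define $\beta_x$ by
\[
\beta_x^*(t)=\chi(\norm t^2)\Big(\frac{g_{\norm t^2}(x)}{g_0(x)}-1\Big).
\]
Then $\beta_x$ is real and radial, it integrates to zero, and $|\beta_x(z)|\le C\varepsilon(1+\norm z)^{-D-1}$. Hence $|\phi\star\beta_x|\le C\varepsilon\phi$.

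For small $\varepsilon$, the function $\phi+\phi\star\beta_x$ is therefore a radial probability density that gives mass at least $p$ to $B(0,\sigma)$. Take it as the density of the noise given $X=x$. Then
\[
q^*(t)=\frac{\phi^*(t)}{\int_Mg_0}\int_Me^{it\cdot x}\,g_{\norm t^2}(x)\,dx\quad\text{for }\norm t\le T,
\]
and $q^*(t)=0$ otherwise. This function is axial. The rotation by $\pi/k$ thus preserves $Q$ and moves $M$. Lemma~\ref{lem:lecam} gives the last assertion.
\end{proof}

\section{Blind singular deconvolution}

\subsection{Relationship to inverse source problems}

In ordinary deconvolution the noise multiplies $G^*$ by a known function, and each frequency is corrected separately. In model~\eqref{eq:model} there is no such multiplier, known or unknown, because the noise depends on $X$. What survives is~\eqref{eq:key}. In the language of scattering theory, it says that $q^*$, restricted to a sphere, is the far-field pattern of the source $w_\lambda G$.

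A far field does not determine a general source, since $(\Delta+\lambda^2)v$ radiates nothing when $v$ has compact support. Theorem~\ref{thm:ident} holds because no such source fits on a set of codimension two. Theorem~\ref{thm:hyper} holds because one does fit on the union of two closed hypersurfaces. So the singularity of $G$, which is an obstacle in the classical theory of deconvolution, is here what makes the problem solvable.

\subsection{Relationship to other noise models}

Two examples show that compactness and isotropy cannot simply be dropped.

For compactness, we adapt the cosine manifolds of Genovese et al.\ (2012b). Let the noise be independent of $X$, with the density $\phi$ of Section~\ref{sec:hyper}. Let $V\in\R^d$ have a positive density whose Fourier transform vanishes outside the unit ball, and put $X_\pm=(V,\pm\varepsilon\cos(kV_1),0,\ldots,0)$ with $k>T+1$. The difference of the characteristic functions of $X_\pm$ is
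\[
2i\,\E\big[e^{i(t_1V_1+\cdots+t_dV_d)}\sin\big(\varepsilon t_{d+1}\cos(kV_1)\big)\big].
\]
The sine contains only frequencies that are odd multiples of $k$, so this difference vanishes for $\norm t\le T$. The two unbounded manifolds give the same data, in any codimension.

For isotropy, we use a stopping time of the kind introduced by Root (1969). Let $\mathsf B$ be a real Brownian motion, and let $\tau$ be the first time $u$ at which $u=\varepsilon-\mathsf B_u^2$, where $0<\varepsilon<1$. Put $X=(\mathsf B_\tau,0,\ldots,0)$. Given $X$, let the noise be centered Gaussian with covariance $\mathrm{diag}(1-\tau,1,\ldots,1)$. This covariance is a function of $X$. By the strong Markov property, $Y\sim N(0,I)$, exactly as if $X$ were $0$ and the noise standard. Theorem~\ref{thm:ident} therefore fails for conditionally Gaussian noise whose covariance is arbitrarily close to the identity.

\section{Discussion}

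Under isotropic noise, a compact manifold of codimension at least two can be estimated at the same rate whether the noise is a known Gaussian or has an unknown law that varies from point to point. In this setting there is no need to replace the manifold by a proxy. The rate is logarithmic, but Theorem~\ref{thm:lower} shows that this is already so when the noise is fully known.

Our estimators establish the rates and are not meant for computation. The constants depend on $D$, and those coming from Lemma~\ref{lem:prop} are very large. The functionals $W_j(s)$ measure local displacements of the manifold, and they may be a starting point for a practical method.

We have not treated smoother manifolds. For those of class $C^\beta$ we expect the exponent $2$ to be replaced by $\beta$. We also do not know whether hypersurfaces are identifiable when the noise is both small and bounded. Finally, elliptical noise of known shape reduces to~\eqref{eq:model} by a linear map, but the case in which a common shape must be estimated along with the manifold remains open.

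\end{document}
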